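\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{utheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\F{{\sf k}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cha}{char}

\title{Jordan type of free extensions via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Iarrobino, P.~Macias Marques and C.~McDaniel proved that if a graded Artinian algebra $C$ is a free extension of $A$ with fiber $B$, then its generic linear Jordan type dominates that of $A\otimes B$. Their proof constructs a flat deformation from one algebra to the other. We give a short proof that regards both as quotients of the single algebra $A\otimes C$ and compares the dimensions of two ideals. It needs no $A$-basis of $C$, no filtration and no flatness argument. The inequality it yields holds for every graded homomorphism $A\to C$, and freeness is used only to know that $\dim C=\dim A\cdot\dim B$.
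\end{abstract}

\section{Introduction}

Let $A=\bigoplus_{i\ge0}A_i$ be a commutative graded Artinian algebra over a field $\F=A_0$, with maximal ideal $\m_A=\bigoplus_{i\ge1}A_i$. The grading need not be standard. Multiplication by a linear form $\ell\in A_1$ is nilpotent, and the sizes of its Jordan blocks form a partition $P_\ell$ of $\dim A$. When $\F$ is infinite, one of these partitions dominates all the others. It is the \emph{generic linear Jordan type} $P_A$. Throughout, dimensions and unadorned tensor products are over $\F$.

A graded homomorphism $\iota\colon A\to C$ of such algebras has \emph{fiber} $B=C/\iota(\m_A)C$, and is a \emph{free extension} when $C$ is a free $A$-module. The purpose of this note is to give a simpler proof of the main theorem of A.~Iarrobino, P.~Macias Marques and C.~McDaniel.

\begin{utheorem}(Theorem \ref{TPthm} below) \cite[Theorem 2.5]{IMM}
Over an infinite field, every free extension $C$ of $A$ with fiber $B$ satisfies
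\[
P_C\ge P_{A\otimes B}
\]
in the dominance order.
\end{utheorem}

The idea is as follows. Imposing on $A\otimes C$ the diagonal relations $1\otimes\iota(x)=x\otimes1$, for $x\in\m_A$, gives $C$. Imposing $1\otimes\iota(x)=0$ gives $A\otimes B$. The relations $1\otimes\iota(x)=t^{\deg x}x\otimes1$ interpolate between the two, and for general $t$ they impose at least as many conditions as for $t=0$. This remains so after we adjoin a power of a linear form, and the theorem follows.

The proof in \cite{IMM} first constructs a flat family with special fiber $A\otimes B$ and general fiber $C$. This is done either by homogenizing a presentation of $C$ and proving that the result is free, or by forming the Rees algebra of a filtration and computing the associated graded algebra. The other close antecedent is McDaniel's proof of \cite[Theorem 2]{McD}, which is written for real strong Lefschetz algebras but adapts to Jordan type. He chooses a section of $C\to B$ to identify $C$ with $A\otimes B$ as an $A$-module, and defines a family of operators on this module. He then shows that they are conjugate to multiplication maps of $C$ for $t\ne0$, and identifies the operator at $t=0$.

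From these arguments we keep the rescaling by $t^{\deg}$, the pencil of linear forms it produces, and the semicontinuity of rank. We dispense with the construction of a flat family of algebras or a conjugate family of operators. In its place stands one surjection, given by an explicit formula, whose kernel we never need to determine. Accordingly our key step, Theorem \ref{colengththm}, holds even when $C$ and $A\otimes B$ have different dimensions, so that no such family can join them.

Two further ideas are borrowed. Writing a tensor product over $A$ as a quotient of the tensor product over $\F$ is the classical reduction to the diagonal \cite[Chapter V]{Se}. Comparing quotients by linear forms, or by their powers, is the method used for initial ideals by A.~Conca \cite[Theorem 1.1]{Co} and A.~Wiebe \cite[Proposition 2.9]{Wi}.

The proof of the main theorem relies on no cited result. After it we recover the theorem of T.~Harima and J.~Watanabe on the strong Lefschetz property (Corollary \ref{SLcor}) and the deformation theorem of \cite{IMM} (Proposition \ref{defprop}). Section \ref{exsec} illustrates the role of the hypotheses.

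\subsection{Jordan type and ranks}

We include the standard facts we need, with proofs. Write partitions in decreasing order, padded with zeros. For partitions $P=(p_j)$ and $Q=(q_j)$ of $N$, \emph{dominance} $P\ge Q$ means that $p_1+\cdots+p_i\ge q_1+\cdots+q_i$ for all $i$. For an element $f$ of an algebra $A$, let $\rk f=\dim A-\dim A/(f)$ be the rank of multiplication by $f$.

\begin{lemma}\label{ranklem}
Let $f$ and $g$ be nilpotent elements of two algebras of the same dimension $N$. If $\rk f^r\ge\rk g^r$ for $1\le r\le N$, then $P_f\ge P_g$.
\end{lemma}

\begin{proof}
Write $P_f=(p_j)$ and $P_g=(q_j)$. Then $\rk f^r=\sum_j\max(p_j-r,0)$, and similarly for $g$. The hypothesis also holds for $r=0$. Given $i$, take $r=p_i$ to obtain
\[
q_1+\cdots+q_i\le ir+\rk g^r\le ir+\rk f^r=p_1+\cdots+p_i.\qedhere
\]
\end{proof}

The lemma also shows that $P_A$ exists when $\F$ is infinite. For each $r\le\dim A$, the rank of $\ell^r$ takes its maximum on a non-empty Zariski open subset of $A_1$, defined by the non-vanishing of minors. These finitely many open sets meet, and for $\ell$ in their intersection $P_\ell$ dominates the Jordan type of every linear form.

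\subsection{Free extensions}

\begin{definition}
Let $\iota\colon A\to C$ be a graded homomorphism of graded Artinian algebras, and let $\pi\colon C\to B$ be a graded surjection of algebras with kernel $\iota(\m_A)C$. We call $B$ the \emph{fiber} of $\iota$. If moreover $C$ is free as an $A$-module, it is a \emph{free extension of $A$ with fiber $B$}.
\end{definition}

If $C\cong A^s$ as an $A$-module, then $B\cong(A/\m_A)^s=\F^s$. So a free extension satisfies
\begin{equation}\label{dimeq}
\dim C=\dim(A\otimes B).
\end{equation}

\section{The diagonal, and Jordan type}

We first compare quotients of $C$ and of $A\otimes B$, without assuming freeness.

\begin{theorem}\label{colengththm}
Let $\iota\colon A\to C$ be any graded homomorphism of graded Artinian algebras, with fiber $\pi\colon C\to B$. Given $a\in A_1$, $c\in C_1$ and $t\in\F$, put
\[
\ell=a\otimes1+1\otimes\pi(c)\in A\otimes B,\qquad \ell_t=\iota(a)+tc\in C.
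\]
Fix $r\ge1$. Then for all but finitely many $t\in\F$,
\[
\dim C/(\ell_t^{\,r})\le\dim (A\otimes B)/(\ell^r).
\]
\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_n$ be homogeneous elements spanning $\m_A$, of degrees $d_i\ge1$. In the algebra $D=A\otimes C$ set $L=a\otimes1+1\otimes c$ and
\begin{equation}\label{releq}
g_i(t)=1\otimes\iota(x_i)-t^{d_i}x_i\otimes1,\qquad
I_t=\bigl(L^r,g_1(t),\ldots,g_n(t)\bigr).
\end{equation}

The elements $g_i(0)=1\otimes\iota(x_i)$ generate $A\otimes\iota(\m_A)C$, which is the kernel of $1\otimes\pi\colon D\to A\otimes B$. Hence
\begin{equation}\label{zeroeq}
D/I_0\cong(A\otimes B)/(\ell^r).
\end{equation}

For $t\ne0$, multiplying each $C_j$ by $t^j$ is an automorphism of $C$. So
\[
D\to C,\qquad x\otimes y\mapsto t^{\deg y}\,\iota(x)\,y\qquad(y\text{ homogeneous})
\]
is a surjective algebra homomorphism. It sends $L$ to $\ell_t$, and $g_i(t)$ to $t^{d_i}\iota(x_i)-t^{d_i}\iota(x_i)=0$. Hence
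\begin{equation}\label{surjeq}
\dim C/(\ell_t^{\,r})\le\dim D/I_t.
\end{equation}

Finally, $I_t$ is the image of the $\F$-linear map $D^{n+1}\to D$ given by its generators, and the matrix of this map has entries polynomial in $t$. Some minor of size $\dim I_0$ is non-zero at $t=0$, and so has only finitely many roots. For every $t$ that is not a root we have $\dim D/I_t\le\dim D/I_0$. Together with \eqref{zeroeq} and \eqref{surjeq}, this proves the theorem.
\end{proof}

\begin{theorem}\label{TPthm}\cite[Theorem 2.5]{IMM}
If $\F$ is infinite and $C$ is a free extension of $A$ with fiber $B$, then $P_C\ge P_{A\otimes B}$.
\end{theorem}

\begin{proof}
Choose $\ell\in(A\otimes B)_1$ with $P_\ell=P_{A\otimes B}$. Since $A_0=B_0=\F$ and $\pi$ is onto, we can write $\ell=a\otimes1+1\otimes\pi(c)$ with $a\in A_1$ and $c\in C_1$. By \eqref{dimeq}, the algebras $C$ and $A\otimes B$ have the same dimension $N$. As $\F$ is infinite, Theorem \ref{colengththm} therefore gives a single $t$ with
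\begin{equation}\label{rankeq}
\rk\ell_t^{\,r}\ge\rk\ell^r\qquad\text{for }1\le r\le N.
\end{equation}
By Lemma \ref{ranklem}, $P_C\ge P_{\ell_t}\ge P_\ell=P_{A\otimes B}$.
\end{proof}

This completes the proof of the main theorem. We turn to its two companion results in \cite{IMM}.

A linear form $\ell\in A_1$ is \emph{strong Lefschetz} if all the maps $\ell^r\colon A_i\to A_{i+r}$ have maximal rank, and $A$ is strong Lefschetz if it has such a form. Let $j_A$ be the top degree of $A$. The next result is due to Harima and Watanabe in characteristic zero \cite[Theorem 6.1]{HW}. Following \cite[Theorem 2.6]{IMM}, we reduce it to the known case of a tensor product.

\begin{corollary}\label{SLcor}
Let $A$ and $B$ be strong Lefschetz algebras with symmetric Hilbert functions, over an infinite field of characteristic zero or greater than $j_A+j_B$. Then every free extension $C$ of $A$ with fiber $B$ is strong Lefschetz.
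\end{corollary}

\begin{proof}
Under these hypotheses the Clebsch--Gordan formula shows that $A\otimes B$ has a strong Lefschetz form $\ell$; see \cite[\S2.2]{MCIM}, or \cite[Theorem 3.10]{HW} in characteristic zero. Homogeneous lifts of a homogeneous basis of $B$ generate $C$ over $A$, by Nakayama's lemma. With \eqref{dimeq}, this shows that $C$ and $A\otimes B$ have the same Hilbert function $(h_i)$. Choosing $\ell_t$ as in \eqref{rankeq}, we get
\[
\rk\ell_t^{\,r}\ge\rk\ell^r=\sum_i\min(h_i,h_{i+r}).
\]
So every map $\ell_t^{\,r}\colon C_i\to C_{i+r}$ has maximal rank.
\end{proof}

Although we did not need the deformation theorem, the relations \eqref{releq} give it too, over any field. They exhibit the family of \cite{IMM} as a base change of $C$, which makes its flatness automatic.

\begin{proposition}\label{defprop}\cite[Theorem 2.1]{IMM}
Let $C$ be a free extension of $A$ with fiber $B$. There is an $A[T]$-algebra $\mathfrak C$, free over $\F[T]$, whose fiber at $T=t$ is isomorphic as an $A$-algebra to $A\otimes B$ for $t=0$, and to $C$ for every non-zero $t\in\F$.
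\end{proposition}

\begin{proof}
Put $\mathfrak C=D[T]/\bigl(g_1(T),\ldots,g_n(T)\bigr)$, with $A$ acting through the first factor of $D$. This is the tensor product $A[T]\otimes_AC$ formed from $\iota$ and the homomorphism $A\to A[T]$, $x\mapsto T^{\deg x}x$. Since $C$ is free over $A$, the algebra $\mathfrak C$ is free over $A[T]$, hence over $\F[T]$. Its fiber at $0$ is $A\otimes B$, and its fiber at $1$ is $A\otimes_AC=C$. For $t\ne0$, the $A$-algebra automorphism $x\otimes y\mapsto t^{\deg y}x\otimes y$ of $D$ sends $g_i(t)$ to $t^{d_i}g_i(1)$, and so identifies the fibers at $t$ and at $1$.
\end{proof}

\section{Examples}\label{exsec}

The first example shows that the choice of a general parameter cannot be avoided, and that the hypothesis on the field cannot be dropped.

\begin{example}[Exceptional values of $t$]
Assume $\cha\F\ne3$. The coinvariant algebra of the symmetric group $\mathfrak S_3$,
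\[
C=\F[x,y]/(x^3,\;x^2+xy+y^2),
\]
is free over $A=\F[x]/(x^3)$ with basis $1,y$ and fiber $B=\F[y]/(y^2)$. In the six-dimensional algebra $A\otimes B$, the form $\ell=x+y$ satisfies $\ell^3=3x^2y\ne0$, $\ell^4=0$ and $\dim(A\otimes B)/(\ell)=2$. Thus $P_\ell=(4,2)$.

In $C$ we have $y^3=0$ and $xy^2=-x^2y$. For $\ell_t=x+ty$ we find
\[
\ell_t^{\,3}=3t(1-t)x^2y,\qquad C/(\ell_t)\cong\F[y]/\bigl(y^3,(t^2-t+1)y^2\bigr).
\]
So $\ell_t$ has no block of size four if $t(1-t)=0$, and it has three blocks if $t^2-t+1=0$. It follows that $P_{\ell_t}\ge P_\ell$ exactly when $t(1-t)(t^2-t+1)\ne0$. Over the field with two elements every linear form of $C$ has cube zero, and none has a Jordan type dominating $(4,2)$.
\end{example}

\begin{example}[An extension that is not free]
Assume $\cha\F\ne2$. Take $A=\F[x]/(x^2)$ and $C=\F[x,y]/(x,y)^2$, so that $B=\F[y]/(y^2)$. Here $\dim C=3$ and $\dim(A\otimes B)=4$, so $C$ is not a flat deformation of $A\otimes B$. Theorem \ref{colengththm} still applies. For $r=1,2,3$, the quotients of $C$ by $(x+ty)^r$ have dimensions $2,3,3$, and the quotients of $A\otimes B$ by $(x+y)^r$ have dimensions $2,3,4$. What fails is the passage from these dimensions to ranks, which needs \eqref{dimeq}: indeed $P_C=(2,1)$, while $P_{A\otimes B}=(3,1)$.
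\end{example}

\end{document}
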